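# Complete convex surfaces in Nil₃ and $\widetilde{\mathrm{PSL}}_2(\mathbb R)$ are embedded spheres

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal M$ be an oriented Riemannian 3-manifold with a unit Killing field $\xi$. Then $\bar\nabla_X\xi=\tau\,X\times\xi$ for a function $\tau$, the bundle curvature. Locally, the orbits of $\xi$ are the fibres of a Riemannian submersion $\pi$ onto a surface $M$ of curvature $\kappa$. If $\pi$ is globally defined, it is called a Killing submersion. The simply connected examples with constant $\kappa,\tau$ and $\kappa\neq4\tau^2$ are the homogeneous spaces $\mathbb E(\kappa,\tau)$. For $\tau\ne0$ these are $\widetilde{\mathrm{PSL}}_2(\mathbb R)$ ($\kappa<0$), $\mathrm{Nil}_3$ ($\kappa=0$) and the Berger spheres ($\kappa>0$).

Throughout, $f:\Sigma\to\mathcal M$ is a smooth connected immersed surface with unit normal $N$, principal curvatures $k_1,k_2$, extrinsic curvature $K_e=k_1k_2$ and angle function $\nu=\langle N,\xi\rangle$. When $K_e>0$ we choose $N$ so that $k_i>0$.

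### Previous results

- Espinar, Gálvez and Rosenberg [EGR1] proved that a complete surface with $K_e>0$ in $\mathbb H^2\times\mathbb R$ is a properly embedded sphere or plane.
- Espinar and de Oliveira [EO] proved the same for Killing submersions over Hadamard surfaces with $\sup\kappa<0$, assuming $k_i>|\tau|$. A noncompact $\Sigma$ is a graph over a convex domain or has a *simple end*. The latter means that $\pi(\Sigma)$ has a single ideal point, and vertical planes not ending at that point meet $\Sigma$ in compact sets. They left open the classification of complete surfaces with $K_e>0$ in $\widetilde{\mathrm{PSL}}_2(\mathbb R)$, and asked whether simple ends occur there.
- Espinar and Rosenberg [ER] extended the sphere-or-plane theorem to $\kappa\le0$, still assuming $k_i>|\tau|$. Compact surfaces in general position with $k_i\ge|\tau|$ in homogeneous spaces are treated in [EGR2]. The threshold $|\tau|$ is described in [RT] as needed for global theorems.
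- Gálvez and Mira [GM] proved that for each $c>0$ the space $\mathbb E(\kappa,\tau)$ contains a unique immersed *sphere* $S_c$ with $K_e=c$, up to congruence, and that it is rotational.

### New results

In the homogeneous case we lower the threshold from $|\tau|$ to $0$, and we show that the noncompact alternatives never occur.

**Theorem A.** *Every complete immersed surface with $K_e>0$ in $\mathbb E(\kappa,\tau)$, with $\kappa\le0$ and $\tau\neq0$, is an embedded sphere. It bounds a ball in which any two points are joined by an ambient geodesic.*

Compactness needs neither homogeneity nor strict convexity. *Bounded geometry* means that the injectivity radius is positive and that the curvature tensor and each of its covariant derivatives are bounded.

**Theorem B.** *Let $\mathcal M$ be complete, with bounded geometry, constant $\tau\ne0$ and $\inf|\kappa-4\tau^2|>0$. Then every complete immersed surface with $k_1,k_2\ge0$ is a sphere, and*
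$$\operatorname{Area}(\Sigma)\le\frac{4\pi}{\tau^2}\int_0^1e^{\Lambda(1-a^2)/2}\,da,\qquad \Lambda=\max\{0,\,4-\tau^{-2}\inf\kappa\}.$$

Theorem B and [GM] immediately give the following.

**Corollary.** *The only complete surfaces of constant positive extrinsic curvature in $\mathbb E(\kappa,\tau)$, $\tau\ne0$, are the rotational spheres $S_c$.*

These results are sharp in several ways.

- The condition $k_i\ge0$ cannot be replaced by $k_i\ge-\varepsilon$ for any $\varepsilon>0$. Universal covers of thin tubes about complete geodesics are counterexamples.
- Compactness fails for $\tau=0$ [EGR1], and embeddedness fails in some Berger spheres [GM].
- The area bound is optimal in $\mathbb E(\kappa,\tau)$ when $\kappa<4\tau^2$.

For variable $\tau$ we do not reach the hypothesis $K_e>0$. We do weaken the hypotheses of [EO, ER], both on the surface and on the base.

**Theorem C.** *Let $\pi:\mathcal M\to M$ be a Killing submersion with fibres $\mathbb R$ over a complete simply connected surface without conjugate points. A complete surface with $k_i>|\tau|(1-\nu^2)$ is a properly embedded sphere or plane. It is either a graph over a convex domain, or a bigraph over a convex domain containing no complete geodesic. If $\sup\kappa<0$, a noncompact bigraph has a simple end.*

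Theorem B is proved in §§2–6. From a noncompact $\Sigma$ we extract pieces that collapse onto a geodesic, possibly winding around it infinitely often. Rescaling them gives a positive supersolution of a linear equation, and the rotation of $\xi$ along the geodesic rules this out. Theorems A and C are proved in §7 and §8.

Several ideas are borrowed. The operator $I+A$ below imitates Minty's treatment of monotone operators [Mi]. Outer parallel surfaces are used as in [Al]. Degeneration to tubes appears in Labourie's work on surfaces of constant extrinsic curvature [La].

## 2. A flow on the surface

In §§2–6 we assume the hypotheses of Theorem B, and we orient $\mathcal M$ so that $\tau>0$. The letters $C,c$ denote positive constants that may change from line to line.

A plane with unit normal $n$ has sectional curvature $\tau^2+(\kappa-4\tau^2)\langle n,\xi\rangle^2$. Also $d\xi^\flat=-2\tau\,\pi^*dA_M$.

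Let $S=-\bar\nabla N\ge0$, $JX=N\times X$ and $T=\xi-\nu N$. Put
$$A=S-\tau J,\qquad B=I+A.$$
Differentiating $\xi=T+\nu N$ and using the Gauss equation gives (compare [Da])
$$\nabla_XT=\nu AX,\qquad d\nu(X)=-\langle AX,T\rangle,\qquad K_\Sigma=\det A+(\kappa-4\tau^2)\nu^2.\tag{1}$$
Convexity gives
$$\det A=K_e+\tau^2\ge\tau^2,\qquad\langle AX,BX\rangle\ge|AX|^2,\qquad|BX|^2\ge|X|^2+|AX|^2.\tag{2}$$
So $\hat g=\langle B\cdot,B\cdot\rangle$ is a complete metric, and $Z=B^{-1}T$ is a complete vector field with $d\nu(Z)\le-|AZ|^2$.

Call the zeros of $T$ *poles*. By (1), they are exactly the critical points of $\nu$. Each is a nondegenerate extremum with $\nu=\pm1$, and $T$ has index $1$ there. Since $\nu$ strictly decreases along nonconstant orbits of $Z$, every half-orbit either converges to a pole or *escapes*, that is, eventually leaves every compact set.

**Proposition 1.** *Along an escaping half-orbit of $Z$, $\nu\to0$.*

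**Proof of Theorem B, assuming Proposition 1.** Let $U$ be a component of $\{\nu>0\}$. Every backward orbit in $U$ converges to a pole. The basins of the poles are open, so $U$ contains exactly one pole. For $0<a<1$, every orbit leaving this pole crosses the level $\nu=a$, again by Proposition 1. Hence $U_a=U\cap\{\nu\ge a\}$ is a compact disc.

Away from the pole, define the 1-form $\beta=\langle A\cdot,JT\rangle/|T|^2$. By (1), the connection form of the frame $(T,JT)/|T|$ is $\nu\beta$, and $d\nu\wedge\beta=-\det A\,dA$. From $d(\nu\beta)=-K_\Sigma\,dA$ we get $d\beta=(4\tau^2-\kappa)\nu\,dA$. Stokes' theorem and the coarea formula give
$$G(a):=\int_{\partial U_a}\beta=2\pi+\int_{U_a}(4\tau^2-\kappa)\nu\,dA,$$
$$\int_{U_a}\varphi(\nu)\det A\,dA=\int_a^1\varphi(s)G(s)\,ds\quad\text{for continuous }\varphi.$$
Thus $G(a)\le2\pi+\Lambda\int_a^1sG(s)\,ds$. By Gronwall's inequality,
$$\operatorname{Area}(U)\le\frac1{\tau^2}\int_0^1G\le\frac{2\pi}{\tau^2}\int_0^1e^{\Lambda(1-a^2)/2}da.\tag{3}$$
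Replacing $\xi$ by $-\xi$, the same conclusions hold for the components of $\{\nu<0\}$.

Suppose $\nu$ has no zero, say $\Sigma=U$. By (1), $K_\Sigma\ge\tau^2/2$ outside some $U_a$. Then $\Sigma$ contains no ray, so it is compact. The minimum of $\nu$ is then a critical point other than the pole, which is impossible.

So the regular level $\{\nu=0\}$ has a component $\Gamma$. Let $U_\pm$ be the adjacent components of $\{\pm\nu>0\}$. For $p\in\Gamma$, let $\sigma_p$ be the arc of the orbit of $p$ on which $|\nu|\le\frac12$. Its ends lie on two fixed circles.

As $p$ runs over an arc of $\Gamma$, the arcs $\sigma_p$ sweep out an embedded rectangle in $U_+\cup\Gamma\cup U_-$. By (1), $dT^\flat=-2\tau\nu\,dA$. Stokes' theorem and (3) therefore bound $\int_{\sigma_p}T^\flat$ independently of $p$. For the $\hat g$-unit tangent $X$ of $\sigma_p$ we have $X=T/|T|-AX$, so
$$\langle T,X\rangle=|T|+d\nu(X),\qquad |T|\ge\sqrt3/2.$$
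Hence the arcs $\sigma_p$ have bounded length. So $\Gamma$ is bounded, and it is a circle.

The flow maps $\Gamma$ onto both of the fixed circles, since its image in each is open and closed. Therefore $U_+\cup\Gamma\cup U_-$ is a sphere, and it equals $\Sigma$. The area bound follows from (3). ∎

For the spheres $S_c$, the same computation is an equality with $\det A=\tau^2+c$. Letting $c\to0$ proves the optimality claimed in §1.

## 3. An escaping orbit produces a geodesic

In §§3–6 we suppose that a half-orbit escapes with $\nu\to\nu_\infty\ne0$, and we derive a contradiction.

By bounded geometry, $(\mathcal M,\xi)$ subconverges smoothly, along any sequence of base points, to a space $\mathcal M_\infty$ satisfying the same hypotheses. Convergence of curves and surfaces is understood in this pointed sense, and we pass to subsequences freely. In $\mathbb E(\kappa,\tau)$ one simply applies isometries.

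**Lemma 2.** *There are curves $\sigma_j$ in $\Sigma$, defined on intervals exhausting $\mathbb R$, such that $(f\circ\sigma_j,N\circ\sigma_j)$ converges locally uniformly to a pair $(\gamma,N_\infty)$. Here $\gamma$ is a unit speed geodesic of $\mathcal M_\infty$ not tangent to $\xi$, and $N_\infty$ is a unit normal field along it with $N_\infty'=\tau\gamma'\times N_\infty$.*

*Proof.* Consider $\hat g$-unit speed curves with velocity $X$, and put $E=BX$. Suppose that
$$|\nabla_XE|\le C|AX|,\qquad\int|AX|^2\to0.\tag{4}$$
Since $\langle SX,E\rangle=\langle AX,E\rangle+\tau\langle JX,AX\rangle$, we have
$$X=E-AX,\qquad\bar\nabla_XE=O(|AX|),\qquad\bar\nabla_XN=\tau E\times N+O(|AX|).$$
By Gronwall's inequality, the curves and their normals subconverge to a unit speed geodesic and a normal field satisfying the stated equation.

*Case $|\nu_\infty|<1$.* Take longer and longer arcs far out on the orbit. There $E=T/|T|$, so $|\nabla_XE|\le|AX|/|T|$ and $d\nu(X)\le-|T||AX|^2$. This gives (4).

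*Case $|\nu_\infty|=1$.* We use $\hat g$-geodesics instead. The first variation of $\int|BX|^2$ shows that they satisfy
$$\langle\nabla_XE,BY\rangle=\langle(\nabla_YS)X-(\nabla_XS)Y,E\rangle\quad\text{for all }Y.$$
By the Codazzi equation and (2), the right side is at most $C|X\wedge Y|\le C\tau^{-2}|AX||BY|$. This gives the first half of (4).

Fix a small $\ell>0$. Consider a $\hat g$-geodesic of length at most $2\ell$, with $|T|\le\eta\le\ell$ at its ends. Along it, $|T|\le\eta+\int|AX|\le3\ell$, so $|\nu|\ge\frac12$. Integrating
$$\langle T,E\rangle'=\nu\langle AX,E\rangle+\langle T,\nabla_XE\rangle$$
and using (2) and Cauchy–Schwarz gives
$$\tfrac12\int|AX|^2\le C\eta+C\ell\int|AX|^2.$$
Since $\ell$ is small, (4) holds as $\eta\to0$. The limits are horizontal geodesic segments with normal $\pm\xi$.

Choose points $z_k$ on the half-orbit, with $z_{k+1}$ the last point at $\hat g$-distance $\ell$ from $z_k$. Then $\ell<\hat d(z_{k-1},z_{k+1})\le2\ell$ and $T(z_k)\to0$. So the $\hat g$-geodesic triangles $z_{k-1}z_kz_{k+1}$ subconverge to closed horizontal geodesic triangles with side lengths $\ell,\ell,\ell'$, where $\ell'\ge\ell$.

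Such a triangle projects to a geodesic triangle in a small convex disc of the local base. Because $d\xi^\flat=-2\tau\,\pi^*dA_M$, the projection encloses zero area. Hence the two sides of length $\ell$ meet at angle $\pi$. The broken $\hat g$-geodesic through the $z_k$, based at $z_j$, therefore subconverges to a complete unbroken geodesic.

In both cases $\langle N_\infty,\xi\rangle=\nu_\infty\ne0$, so $\gamma$ is not tangent to $\xi$. ∎

## 4. The surface collapses onto the geodesic

### The parallel surface

Fix a small $\delta>0$, depending only on $\mathcal M$, and let $F=\exp_f(-\delta N)$. Along a normal geodesic, let $Y_0,Y_1$ be the normal Jacobi tensors with initial data $(I,0)$ and $(0,I)$. We evaluate them at time $\delta$ in a parallel frame.

The differential of $F$ is $Y=Y_0+Y_1S$. Its shape operator, with the sign that is positive on small spheres, is $S_F=Y'Y^{-1}$. Put $S_-=Y_0'Y_0^{-1}$ and $S_+=Y_1'Y_1^{-1}$. These are smooth bounded functions of the position and unit normal of $F$.

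Constancy of the Wronskian gives $S_+-S_-=(Y_0Y_1^t)^{-1}$, which is positive definite for small $\delta$. Now
$$YY_1^t=Y_0Y_1^t+Y_1SY_1^t\ge Y_0Y_1^t,$$
so $Y^{-1}$ exists and is uniformly bounded. The Wronskian also gives $S_+-S_F=(YY_1^t)^{-1}$. Hence $F$ is a complete immersion and
$$S_-\le S_F<S_+.\tag{5}$$
In particular, $F$ has bounded second fundamental form.

### Graphs over tubes

Given a unit speed geodesic $\gamma$ with parallel normal frame $e_1$, $e_2=\gamma'\times e_1$, put
$$n(t,\psi)=\cos\psi\,e_1+\sin\psi\,e_2,\qquad\Phi_h(t,\psi)=\exp_{\gamma(t)}\big((\delta+h(t,\psi))\,n\big).$$
We say that *$F$ contains the graph of $h$* if $\Phi_h=F\circ\iota$ for a local diffeomorphism $\iota$ into $\Sigma$, and the outward normal of $F$ points away from $\gamma$. The domain of $h$ lies in $\mathbb R^2$. No periodicity in $\psi$ is assumed.

Let $R=\bar R(\cdot,\gamma')\gamma'$, $b=\langle Rn,n_\psi\rangle$ and $q=\langle Rn,n\rangle$. Both $b$ and $q$ are $\pi$-periodic in $\psi$. Define
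$$Lh=h_{tt}+bh_\psi+qh,\qquad Ph=h_{\psi\psi}+h.$$
The common kernel of $L$ and $P$ is the four-dimensional space
$$\mathcal J=\{\langle V,n\rangle:\ V\text{ a normal Jacobi field along }\gamma\}.$$

**Lemma 3.** *Suppose $F$ contains the graph of $h$ and $m:=|h|+|Dh|$ is small. Then, with uniform constants,*
$$|D^2h|\le C,\qquad Lh\le Cm^2,\qquad Ph\ge-Cm^2.\tag{6}$$
*Moreover, $h$ does not vanish identically on any open set.*

*Proof.* The bound on $D^2h$ follows from (5). The formula for the second fundamental form of a graph $\Phi=\Phi_h$ gives
$$\langle(S_F-S_-)\partial_t\Phi,\partial_t\Phi\rangle=G_0\,(G_1-h_{tt}),$$
$$\langle(S_+-S_F)\partial_\psi\Phi,\partial_\psi\Phi\rangle=G_0\,(h_{\psi\psi}-G_2),$$
where $G_0>0$, $G_1$ and $G_2$ are smooth functions of $(t,\psi,h,Dh)$. By (5), $h_{tt}\le G_1$ and $h_{\psi\psi}>G_2$.

On the tube $\Phi_0$ we have $\partial_t\Phi=Y_0\gamma'$ and $\partial_\psi\Phi=Y_1n_\psi$. So the shape operator of the tube agrees with $S_-$ on the first vector and with $S_+$ on the second. Thus $G_1=G_2=0$ when $(h,Dh)=0$. The strict inequality $h_{\psi\psi}>G_2$ now gives the last assertion.

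It remains to find the linear parts of $G_1$ and $G_2$. Vary $\gamma$ through geodesics $\gamma_\epsilon$ with normal variation field $V$. By the first variation of distance, the tube about $\gamma_\epsilon$ is the graph of $\epsilon\phi+O(\epsilon^2)$, where $\phi=\langle V,n\rangle$. For this tube, each of the two quadratic forms above is evaluated on a vector within $O(\epsilon)$ of its kernel, so its value is $O(\epsilon^2)$.

Hence the linear parts of $G_1$ and $G_2$, evaluated at $(\phi,D\phi)$, equal $\phi_{tt}=-b\phi_\psi-q\phi$ and $\phi_{\psi\psi}=-\phi$. The value of $(\phi,D\phi)$ at a given point is arbitrary, so (6) follows by Taylor's formula. ∎

Now let $\gamma$ be the geodesic of Lemma 2. From here on $L$ denotes its operator. The normal part $\xi^\perp$ of $\xi$ is a nonzero Jacobi field satisfying $(\xi^\perp)'=\tau\gamma'\times\xi^\perp$. Choose the frame so that $\xi^\perp$ is a positive constant multiple of
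$$V_0(t)=n(t,\tau t).$$
Put $\chi=\psi-\tau t$. The formula for sectional curvatures gives
$$q=\tau^2+\lambda(t)\sin^2\chi,\qquad b=\lambda(t)\sin\chi\cos\chi,\qquad\lambda=|\xi^\perp|^2(\kappa-4\tau^2).\tag{7}$$
Note that $\lambda$ never vanishes.

Choose framed geodesics $\gamma_j$ in $\mathcal M$ converging to $\gamma$. Their operators $L_j$ converge to $L$.

We will use the following consequence of Taylor's formula. If $|g|\le\alpha$ on $[-r,r]$, and either $g''\le\alpha'$ throughout or $g''\ge-\alpha'$ throughout, with $\alpha'\ge0$, then
$$|g'(0)|\le2\alpha/r+\alpha'r.\tag{8}$$

**Lemma 4.** *Relative to $\gamma_j$, the surface $F$ contains graphs $h_j$ whose domains exhaust $\mathbb R^2$, and $h_j\to0$ in $C^1_{\rm loc}$.*

*Proof.* Call a line $\chi=\chi_0$ *attained* if its image under $\Phi_0$, together with the outward normal, is a locally uniform limit of curves on $F$ with their normals. By Lemma 2, $-N_\infty(t)=n(t,\tau t+\chi_0)$ for some $\chi_0$. So some line is attained.

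Since $F$ is complete with bounded second fundamental form, it is locally a graph of uniform size. Along an attained line these local graphs patch together. They give graphs $h_j$ over longer and longer parts of a strip $|\chi-\chi_0|\le s_0$, where $s_0$ does not depend on the line.

A subsequence converges in $C^1_{\rm loc}$ to a function $h$ that is uniformly $C^{1,1}$ on the strip, with $h=|Dh|=0$ on the line. By (6), on each coordinate line we have, in the sense of distributions,
$$h_{tt}\le Cm,\qquad h_{\psi\psi}\ge-Cm.\tag{9}$$

We claim that $h\equiv0$. We treat the side $\chi\ge\chi_0$, extending $h$ by zero to the other side. The other side is handled in the same way. Let
$$\bar m(s)=\sup\{m:\ 0\le\chi-\chi_0\le s\},$$
and suppose that $\bar m(s_1)>0$ for some $s_1<s_0$. For large $k$, the maximum of $e^{-ks}\bar m(s)$ on $[0,s_0]$ is attained at some $s_k\le s_0-1/k$. Put $m_k=\bar m(s_k)>0$. Then $m\le m_ke^{k(\chi-\chi_0-s_k)}$.

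Because $\tau\neq0$, both coordinate directions are transverse to the line. Integrating (9) twice from the line gives an upper bound for $h$ from the first inequality and a lower bound from the second:
$$|h|\le Ck^{-2}m_k\quad\text{for }\chi-\chi_0\le s_k+1/k.$$
Now apply (8) in each coordinate direction, with $r=c/k$. This gives $m_k\le Cm_k/k$, which is false for large $k$. The claim follows.

So the lines $\chi=\chi_0\pm s_0/2$ are also attained. Repeat the argument and take a diagonal subsequence. The new graphs continue the old ones, so they agree on overlaps. ∎

## 5. A Liouville theorem

**Lemma 5.** *If $w\ge0$ is continuous on $\mathbb R^2$ and $Lw\le0$ in the viscosity sense, then $w\equiv0$.*

*Proof.* **Step 1: propagation of zeros.** Let $v\ge0$ be a supersolution near $z_0$ with $v(z_0)=0$. Let $d$ be smooth, with $d(z_0)=0$ and $v>0$ on $\{d\ge0\}\setminus\{z_0\}$ near $z_0$. Then
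$$d_t(z_0)=0,\qquad(d_{tt}+bd_\psi)(z_0)\le0.\tag{10}$$
This is Hopf's argument. If (10) fails, fix $C>\sup|q|$. For large $k$, the function $\zeta=e^{kd}-1$ satisfies $(L-C)\zeta>0$ on a small disc about $z_0$. For small $\epsilon>0$, the function $v-\epsilon\zeta$ is nonnegative on the boundary of the disc, so it has a nonpositive interior minimum. This contradicts $(L-C)v\le0$.

Bony's theorem [Bo] states that a closed set is invariant under a Lipschitz vector field if the field is orthogonal to the normal of every ball touching the set from outside. By (10), zeros of $v$ therefore propagate along the lines $\psi=\text{const}$.

Suppose $w\not\equiv0$. If $w$ has a zero, then some line $\psi=\psi_1$ of zeros bounds a strip $0<\pm(\psi-\psi_1)<\epsilon$ on which $w>0$. By (7), there are $t_1$ and $\theta>0$ with $\pm b(t_1,\psi_1)>2\theta$. Then $d=\pm(\psi-\psi_1)-\theta(t-t_1)^2$ violates (10). Hence $w>0$ everywhere.

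**Step 2: comparison with Jacobi fields.** Let $V=|V|\,n(t,\vartheta(t))$ be a normal Jacobi field without zeros on an open interval $I$, with $\vartheta$ continuous. Put
$$\rho_V(t)=\min_{|\psi-\vartheta(t)|<\pi/2}\frac{w(t,\psi)}{\langle V,n\rangle}.$$
This function is continuous and positive. It tends to $\infty$ at a finite endpoint of $I$ where $V$ vanishes.

Suppose that $\rho_V$ attains its minimum $\rho$ over $I$. Then $w-\rho\langle V,n\rangle$ is a nonnegative supersolution on the strip $|\psi-\vartheta|\le\pi/2$. It has a zero, and it is positive on the edges. By Step 1, it vanishes on a whole line $I\times\{\psi_0\}$ inside the strip. We have shown:

$(*)$ *If $\rho_V$ attains its minimum over $I$, then $\rho_V$ is constant and $\vartheta$ is bounded on $I$.*

Applying $(*)$ between consecutive zeros of a Jacobi field shows that $\gamma$ has no conjugate points. So its index form $\mathcal I$ is nonnegative on compactly supported fields.

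**Step 3: the field $V_0$.** For $l>0$, let $V_l$ be the field that is Jacobi on $[-l,0]$ and on $[0,l]$, with $V_l(0)=V_0(0)$ and $V_l(\pm l)=0$. We show that $V_l\to V_0$ locally uniformly. This is a form of a classical fact about bounded Jacobi fields (compare [Eb]).

On $[-l,l]$ let $g=1-|t|/l$ and $W=gV_0-V_l$. Then $\mathcal I(gV_0,gV_0)=\int g'^2=2/l$. Also $\mathcal I(V_l,W)=0$, since $W$ vanishes at $0$ and $\pm l$. So the restrictions $W_\pm$ of $W$ to $\pm t\ge0$ satisfy $\mathcal I(W_\pm,W_\pm)\le2/l$.

For a fixed compactly supported field $Y$, Cauchy–Schwarz gives $\mathcal I(W_\pm,Y)\to0$. On the other hand, $W''+RW=2g'V_0'$ away from $0$, so
$$\mathcal I(W_\pm,Y)=\mp\langle W'(0\pm),Y(0)\rangle+O(1/l).$$
Hence $W'(0\pm)\to0$, and $V_l\to V_0$.

The field $V_l$ has no zero in $(-l,l)$, and $\rho_{V_l}\to\infty$ at $\pm l$. Normalize its argument by $\vartheta(0)=0$. Applying $(*)$ on each half of the interval gives $\rho_{V_l}\ge\rho_{V_l}(0)=\rho_{V_0}(0)$. In the limit, $\rho_{V_0}\ge\rho_{V_0}(0)$ on $\mathbb R$. By $(*)$, the argument $\vartheta(t)=\tau t$ of $V_0$ is bounded. This contradicts $\tau\ne0$. ∎

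## 6. Blow-up and proof of Proposition 1

For a rectangle $Q$ of height at least $\pi$, write $Q^+=Q\cup(Q+(0,\pi))$. By (7), there is a smooth function $t_0(\psi)$ with
$$\psi\,b(t_0(\psi),\psi)>0\quad\text{for }|\psi|\ge1.\tag{11}$$
Indeed, on each half-line take $\chi=\pi/4$ or $\chi=-\pi/4$. Fix a rectangle $Q_*$ whose interior contains $[-1,1]\times[-\pi,\pi]$ and the arc $\{(t_0(\psi),\psi):|\psi|\le1\}$.

We first adjust $\gamma_j$ so that
$$h_j\perp\mathcal J\quad\text{in }L^2(Q_*^+).\tag{12}$$
Perturb the initial position and direction of $\gamma_j$ normally by a small $v\in\mathbb R^4$, with frames depending smoothly on $v$. The same piece of $F$ becomes a graph $h_{j,v}$. As $j\to\infty$, these graphs converge on $Q_*^+$, uniformly in $v$, to $-\langle V^v,n\rangle+O(|v|^2)$. Here $V^v$ is the Jacobi field with initial data $v$.

By Brouwer degree, the projection of $h_{j,v}$ to $\mathcal J$ vanishes for some $v=v_j$ with $v_j\to0$. The conclusion of Lemma 4 persists for the perturbed geodesics, so we may assume (12).

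Put $\varepsilon_j=\|h_j\|_{L^1(Q_*^+)}$. By Lemmas 3 and 4, $\varepsilon_j>0$ and $\varepsilon_j\to0$.

**Lemma 6.** *The functions $h_j/\varepsilon_j$ are bounded in $C^1$ on every compact set.*

*Proof.* For $0\le s\le1$ let $Q_s=[-a-s,a+s]\times[-\Psi-s,\Psi+s]$. We take $Q_0\supset Q_*$ arbitrarily large, with $a\ge1+\max_{|\psi|\le\Psi+1}|t_0|$.

Take $j$ large, and write $h,\varepsilon$ for $h_j,\varepsilon_j$. In this proof $b,q,R$ are the coefficients of $L_j$. Put
$$\bar m(s)=\sup_{Q_s^+}(|h|+|Dh|).$$
Let $0\le s<s+3r\le1$. Write $X\lesssim Y$ for $X\le\exp(Cr^{-9})Y$, with $C$ independent of $j,s,r$. We will prove
$$\bar m(s)\lesssim\varepsilon+\bar m(s+3r)^2.\tag{13}$$

By (6), $L_jh\le\eta$ and $Ph\ge-\eta$ on $Q_{s+3r}^+$, where $\eta=C\bar m(s+3r)^2$. On $Q_{s+3r}$ consider the width
$$w(t,\psi)=h(t,\psi)+h(t,\psi+\pi)=\int_0^\pi Ph(t,\psi+u)\sin u\,du.\tag{14}$$
Then $\tilde w=w+2\eta$ satisfies $\tilde w\ge0$ and $L_j\tilde w\le C\eta$.

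**Step 1: an integral bound for $w$.** Let $a'=a+s+3r$ and $\Psi'=\Psi+s+3r$. For a small fixed $\theta>0$, define in the interior of $Q_{s+3r}$
$$d=\Psi'^2-\psi^2-\theta r^2\,\frac{(t-t_0(\psi))^2}{a'^2-t^2}.$$
This function has the following properties.

- On $Q_{s+2r}$ we have $d\ge r$.
- On $\{d>0\}$ we have $a'^2-t^2\ge cr^2$. So $d\le C$ there, and the first and second derivatives of $d$ are $O(r^{-4})$.
- We have $|d_t|=2\theta r^2|t-t_0|(a'^2-tt_0)/(a'^2-t^2)^2\ge cr^2|t-t_0|$.
- There is a fixed $c_0>0$ such that, at points outside $Q_*$ with $|t-t_0|\le c_0$, we have $d_{tt}-bd_\psi=2b\psi+O(\theta)\ge c$. This follows from (11).

Let $\mu=\max(d,0)^p$. On $\{d>0\}$, the formal adjoint of $L_j$ satisfies
$$L_j^*\mu=d^{p-2}\big[p(p-1)d_t^2+p\,d\,(d_{tt}-bd_\psi)+(q-b_\psi)d^2\big].$$
Take $p=C_1r^{-8}$ with $C_1$ large. Then $L_j^*\mu\ge\mu$ outside $Q_*$. Where $|t-t_0|\le c_0$ this follows from the second term, and elsewhere from the first. On $Q_*$ we have $|L_j^*\mu|\le C^p$.

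The function $\mu$ and its gradient vanish on $\partial Q_{s+3r}$, so $\int\tilde w\,L_j^*\mu=\int\mu\,L_j\tilde w\le C^p\eta$. Therefore
$$\int_{Q_{s+2r}}|w|\le(C/r)^p(\varepsilon+\eta)\lesssim\varepsilon+\eta.$$

**Step 2: integral bounds for $L_jh$ and $Ph$.** The function $2\eta-L_jw$ is the sum of the nonnegative function $\eta-L_jh$ and its translate by $\pi$. Likewise, $2\eta+Pw$ is the sum of $\eta+Ph\ge0$ and its translate. Multiply each by a cutoff that equals $1$ on $Q_{s+r}$ and is supported in $Q_{s+2r}$, and integrate by parts. Step 1 gives
$$\mathcal E:=\int_{Q_{s+r}^+}\big(|L_jh|+|Ph|\big)\lesssim\varepsilon+\eta.$$

**Step 3: pointwise bounds.** On $Q_{s+r}^+$ write $h=\langle x(t),n\rangle+y$, where $\int_{-\pi}^{\pi}y\,n\,d\psi=0$ for each $t$. Solving the ordinary differential equation $Py=Ph$ gives $\|y\|_{L^1}+\|y_\psi\|_{L^1}\le C\mathcal E$. Moreover,
$$L_jh=\langle x''+Rx,n\rangle+y_{tt}+by_\psi+qy.$$
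Integrating against $n$ over $[-\pi,\pi]$ removes $y_{tt}$. This gives $\|x''+Rx\|_{L^1}\le C\mathcal E$, and then $\|y_{tt}\|_{L^1}\le C\mathcal E$. Since $\|x\|_{L^1(-1,1)}\le C\varepsilon$, we obtain
$$\sup_t\int|h(t,\psi)|\,d\psi\le C(\mathcal E+\varepsilon).$$

For fixed $t$ we have $h_{\psi\psi}\ge-\eta-|h|$. So $h(t,\cdot)$ becomes convex after adding a function of $C^1$ norm at most $C(\mathcal E+\varepsilon+\eta)$. At distance $r/2$ or more from the ends of an interval, a convex function and its derivative are bounded by $Cr^{-2}$ times its $L^1$ norm. Hence $|h|+|h_\psi|\lesssim\varepsilon+\eta$ on $Q_{s+r/2}^+$.

The inequality $L_jh\le\eta$ now bounds $h_{tt}$ from above, and (8) bounds $|h_t|$ on $Q_s^+$. This proves (13).

**Step 4: absorbing the quadratic term.** We use an iteration of De Giorgi type. Suppose that $\bar m(\frac12)^2>\varepsilon$. Put $s_k=\frac12+\frac1{2k}$ for $k\ge1$. Then (13) gives
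$$\log\bar m(s_{k+1})\le Ck^{18}+2\log\bar m(s_k).$$
Since $\sum2^{-k}k^{18}<\infty$, it follows that $2^{-k}\log\bar m(s_{k+1})\le\log\bar m(1)+C$. By Lemma 4, the right side is less than $-1$ for large $j$. Letting $k\to\infty$ gives $\bar m(\frac12)=0$, a contradiction.

So $\bar m(\frac12)^2\le\varepsilon$. Now (13) with $s=0$ and $r=\frac16$ gives $\bar m(0)\le C\varepsilon$. ∎

**Proof of Proposition 1.** By Lemma 6, a subsequence of $h_j/\varepsilon_j$ converges locally uniformly to a function $H$ on $\mathbb R^2$. It satisfies $\|H\|_{L^1(Q_*^+)}=1$ and, by (12), $H\perp\mathcal J$. By (6) and Lemma 6, locally uniformly,
$$L(h_j/\varepsilon_j)\le o(1),\qquad P(h_j/\varepsilon_j)\ge-o(1).$$
Thus $LH\le0\le PH$ as distributions.

The function $w=H(t,\psi)+H(t,\psi+\pi)$ is nonnegative by (14). It is a viscosity supersolution of $L$, by stability under uniform limits. Lemma 5 gives $w\equiv0$.

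So the nonpositive distribution $LH$ and its translate by $\pi$ add up to zero, which forces $LH=0$. In the same way $PH=0$. Hence $H\in\mathcal J$. This contradicts $H\perp\mathcal J$ and $\|H\|_{L^1(Q_*^+)}=1$. ∎

The proof of Theorem B is complete.

## 7. Proof of Theorem A

Identify $\mathbb E(\kappa,\tau)$ with $M\times\mathbb R$ as a manifold, with $\xi=\partial_z$. By §2, $\Sigma=U_+\cup\Gamma\cup U_-$, where $\Gamma$ is a circle and $U_\pm$ are open discs. We first show that $\Sigma$ bounds an immersed ball.

**The fold.** The map $\pi\circ f$ has Jacobian $\nu$. Along $\Gamma$ its kernel is spanned by $\xi=T$, and $d\nu(T)=-\langle ST,T\rangle<0$. So $\pi\circ f$ has a fold along $\Gamma$, and $\alpha=\pi\circ f|_\Gamma$ is an immersed curve with unit normal $d\pi(N)$. Near $\Gamma$, the surface consists of two graphs over that side of $\alpha$, with $U_+$ below $U_-$. The vertical gap between them has positive derivative in the direction away from $\alpha$.

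**A genericity reduction.** We may assume that $\alpha$ has no self-tangency with opposite normals. Indeed, for small $\epsilon>0$ the inner parallel surface $\exp_f(\epsilon N)$ has $K_e>0$ and the same function $\nu$. Its fold curve is parallel to $\alpha$. That curve has such a self-tangency only if $2\epsilon$ is a critical value of $(p,p')\mapsto\operatorname{dist}(\alpha(p),\alpha(p'))$. By Sard's theorem, we can avoid this. An immersed ball bounded by the parallel surface extends, by adding the collar, to one bounded by $f$.

**Vertical chords.** Let
$$\mathcal C=\{(p,p')\in U_+\times U_-:\ \pi f(p)=\pi f(p'),\ \ s:=z(p')-z(p)>0\}.$$
This surface maps to $U_+$, $U_-$ and $M$ by local diffeomorphisms. Give it the metric pulled back from $M$. Then
$$\nabla s=\frac{d\pi N(p)}{\nu(p)}+\frac{d\pi N(p')}{|\nu(p')|}.\tag{15}$$
At a critical point of $s$, a vertical translation makes the two sheets tangent with opposite normals. Both sheets are strictly convex, so the critical point is a nondegenerate maximum.

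Call a limit of points of $\mathcal C$ a *boundary pair* if it has $s>0$ and at least one of its two points lies on $\Gamma$. Near a boundary pair, let $\rho$ be the sum of the signed distances to the one or two corresponding branches of $\alpha$. Then $\rho>0$ on nearby points of $\mathcal C$, and $\rho=0$ at the pair. Opposite normals have been excluded. So (15) shows that $|\nabla s|\to\infty$ at the pair, and that $\langle\nabla\rho,\nabla s\rangle>0$ near it. Hence no ascending gradient line of $s$ converges to a boundary pair.

The fold gives an annulus in $\mathcal C$ foliated by regular level circles, with $0<s\le s_0$. Push the circle $s=s_0$ by the flow of $\nabla s/|\nabla s|^2$. Since $s$ is bounded, there is a first level at which some flow line ceases to exist.

Suppose $|\nabla s|$ were bounded below along that line. Then its projection to $M$ would converge. The fibres of $\pi\circ f$ are finite, so the line itself would converge, necessarily to a boundary pair. This has been excluded.

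So the line accumulates at a critical point, which is a nondegenerate maximum. The moving circle is a component of a level set, so it shrinks to that point. Together with the annulus, we obtain an open disc $\Delta\subset\mathcal C$.

The maps $\Delta\to U_\pm$ are proper local diffeomorphisms to discs, so they are diffeomorphisms. The vertical chords parametrized by $\Delta$, together with $\Gamma$, therefore form a compact 3-ball $W$. It is immersed in $\mathcal M$ with boundary $\Sigma$ and inner normal $N$.

**Injectivity.** Since $\partial W$ is strictly convex, any two points of $W$ are joined by a shortest path in $W$ that is an ambient geodesic. As in [ER, §2], it remains to exclude geodesic loops.

Write the velocity of a geodesic as $Y+a\xi$, with $Y$ horizontal and $a$ constant. Its projection satisfies $\nabla_YY=2a\tau\,\xi\times Y$, so it has constant speed and constant geodesic curvature. In $\mathbb R^2$ or $\mathbb H^2$, such a curve is a point, an injective curve or a circle. In the first two cases the geodesic is injective.

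In the third case, the circle is traversed in the direction given by the sign of $a$. Let $t_1$ be its period and $\mathcal A$ the enclosed area. Since $d\xi^\flat=-2\tau\,\pi^*dA_M$, each turn changes $z$ by
$$a\,t_1+2\tau\,\operatorname{sign}(a)\,\mathcal A\neq0.$$
So every geodesic is injective. Hence $W\to\mathcal M$ is an embedding. ∎

## 8. Proof of Theorem C

Use a global section to identify $\mathcal M$ with $M\times\mathbb R$. Any two points of $M$ are joined by a unique geodesic. It is minimizing and depends smoothly on its endpoints.

**Local convexity.** Consider a curve in $\Sigma$ lying over a unit speed geodesic of $M$. Let $X$ be its velocity, and let $u$ be its height above a horizontal lift of the geodesic. Then $\bar\nabla_XX=u''\xi+2\tau u'X\times\xi$. Taking normal components gives
$$\nu u''=\langle SX,X\rangle-2\tau\langle X,T\rangle\langle JX,T\rangle\ge\langle SX,X\rangle-|\tau|(1-\nu^2)|X|^2>0.\tag{16}$$
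Over compact sets, such heights differ from the coordinate $z$ by a bounded amount, once the lift is started at $z=0$.

At a zero of $\nu$ we have $k_i>|\tau|$, while a vertical plane has principal curvatures $\pm\tau$. So $\Sigma$ lies locally strictly on one side of its tangent vertical plane. As in §7, $\pi\circ f$ has a fold there, and now the fold curve is strictly convex towards the image. In particular:

$(\dagger)$ *A curve in $\Sigma$ lying over a geodesic cannot meet $\{\nu=0\}$ at an interior parameter.*

**Components are graphs.** Let $U$ be a component of $\{\nu>0\}$, and fix $p\in U$. The set of $p'\in U$ that are joined to $p$ by a lift to $U$ of a geodesic segment is open.

It is also closed. Suppose $p'_k\to p'\in U$. By (16), the heights of the lifts are convex functions. They are bounded above by their end values and below by their tangent lines at $p$. So the lifts have bounded length and locally bounded slope. By completeness they subconverge, and by $(\dagger)$ the limit lies in $U$.

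Hence $U$ is the graph of a function $u$ over a convex domain $\Omega_U$. The same estimates give three further facts.

1. The function $u$ is bounded below on bounded sets.
2. The map $f|_{\overline U}$ is proper.
3. If $u$ is uniformly bounded on a convergent sequence of geodesic segments in $\Omega_U$, then the open limit segment lies in $\Omega_U$.

The symmetric statements hold for the components of $\{\nu<0\}$. If $\nu$ has no zero, the theorem follows.

**The bigraph case.** Otherwise, let $\Gamma$ be a component of $\{\nu=0\}$. The adjacent components $U_+$ and $U_-$ are graphs of functions $u_+$ and $u_-$ over convex domains $\Omega_+$ and $\Omega_-$. By facts 1 and 2, applied to both, $\alpha=\pi\circ f|_\Gamma$ is proper.

Each $\Omega_\pm$ is convex, is the injective image of $U_\pm$, and contains a one-sided collar of the fold curve. It follows that $\alpha$ is an embedded curve contained in $\partial\Omega_+\cap\partial\Omega_-$. Let $\Omega$ be the component of $M\setminus\alpha$ that contains both domains.

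Every open chord of $\alpha$ lies in $\Omega_+\cap\Omega_-$. On such a chord, $u_--u_+$ is strictly concave by (16) and vanishes at the ends. So it is positive.

We claim that the chords cover $\Omega$. If $\alpha$ is closed, they cover the disc that it bounds, and this disc is therefore $\Omega$.

If $\alpha$ is a line, consider the chords from $\alpha(-k)$ to $\alpha(k)$. Suppose infinitely many of them meet a fixed compact set. Then they subconverge to a complete geodesic. On these chords $u_+<u_-$, so both functions are locally uniformly bounded by fact 1. By fact 3, the limit geodesic lies in $\Omega_+\cap\Omega_-$. Along it, $u_--u_+$ is nonnegative and strictly concave, which is impossible.

So these chords leave every compact set, and the discs that they cut off exhaust $\Omega$. Each such disc is covered by chords from $\alpha(-k)$. This proves the claim.

Thus $\Omega_+=\Omega_-=\Omega$, with $u_+<u_-$ on $\Omega$ and $u_+=u_-$ on $\partial\Omega=\alpha$. The set $U_+\cup\Gamma\cup U_-$ is open and closed in $\Sigma$, so it equals $\Sigma$. Therefore $\Sigma$ is a properly embedded bigraph. It is a sphere if $\alpha$ is closed, and a plane otherwise. Strict concavity of $u_--u_+$ shows that $\Omega$ contains no complete geodesic.

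Finally, suppose $\sup\kappa<0$. Two distinct ideal points of $\Omega$ would be joined by a geodesic in $\overline\Omega$, which would lie in $\Omega$ because $\alpha$ is strictly convex. So an unbounded $\Omega$ has exactly one ideal point. Since $\pi\circ f$ is proper, $\Sigma$ has a simple end. ∎
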